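\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of the central limit theorem in the bulk]
{Fermions on polarized complex manifolds: a short proof of the central
limit theorem in the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berman's central limit theorem for the
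determinantal point processes attached to high powers of a big line bundle
on a compact complex manifold. The generality is that of the original
theorem: the weight is of class $C^{1,1}$ and need not be positively curved,
the volume form is continuous, and the test function is Lipschitz with
support in the bulk. The variance is bounded from below by Fatou's lemma and
from above by H\"ormander's estimate, and the two bounds agree. Neither
pointwise decay nor an asymptotic expansion of the Bergman kernel is needed.
Bulk universality is obtained on the way. For general test functions the
upper bound on the variance comes from a dimension count, which also proves a
second moment estimate conjectured by Berman.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Free fermions filling a finite dimensional space of states are distributed
according to the squared modulus of a Slater determinant, and so form a
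\emph{determinantal point process} (see \cite{hkpv} for background). Taking
the states to be the holomorphic sections of a power $kL$ of a line bundle
gives a family of such processes which includes the eigenvalues of random
normal matrices, electrons in the lowest Landau level and the ensembles of
multivariate orthogonal polynomials. As $k$ grows the particles fill a
droplet. Berman \cite{B} showed that two universal objects appear in its
bulk: the Ginibre kernel governs the correlations at distances $k^{-1/2}$,
and the Gaussian free field governs the fluctuations of linear statistics.

The second statement is the main theorem of \cite{B}. Its proof computes the
variance from the Ginibre limit, and the real work lies in showing that pairs
of particles at distances much larger than $k^{-1/2}$ contribute nothing.
This is done there by proving that the Bergman kernel decays exponentially.

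In the present paper these pairs are never estimated. Discarding them gives a
lower bound for the variance. On the other hand, the variance is a sum of
squared norms of minimal solutions to $\db$-equations, so H\"ormander's
estimate gives an upper bound. For a suitable choice of weight in that
estimate the two bounds have the same limit.

\subsection{Statement of the main results}

Let $L$ be a big line bundle on a connected compact complex manifold $X$ of
dimension $n$. Following \cite{B}, a weight $\phi$ on $L$ and a measure $\mu$
form a \emph{strongly regular} pair in either of two cases:
\begin{itemize}
\item $\phi$ is of class $C^{1,1}$ and $\mu$ is a continuous positive volume
form on $X$;
\item (the \emph{affine case}) $(X,L)=(\PP^n,\mathcal O(1))$, $\mu$ is
Lebesgue measure on $\C^n$, $\phi\in C^{1,1}_{loc}(\C^n)$, and
$\phi\ge(1+\epsilon_0)\log|z|^2$ for some $\epsilon_0>0$ and all large $|z|$.
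\end{itemize}
Such a pair is fixed throughout, and $k$ is always assumed large. Let
$s_1,\dots,s_N$, where $N=N_k$, be an orthonormal basis of $H^0(X,kL)$ for the
norm $\|s\|^2=\int_X|s|^2e^{-k\phi}\mu$. The Bergman kernel is
$K_k(x,y)=\sum_i s_i(x)\otimes\overline{s_i(y)}$, and the point process is
the probability measure
\begin{equation}\label{eq:law}
\frac1{N!}\,\bigl|\det(s_i(x_j))\bigr|^2\,
e^{-k\phi(x_1)-\dots-k\phi(x_N)}\,\mu^{\otimes N}
\end{equation}
on $X^N$. The \emph{support} $S$ of the equilibrium measure, the \emph{weak
bulk} $W$ and the \emph{bulk} $B$ are defined in Section~\ref{sec:eq}. If
$\phi$ is smooth and positively curved, each of them equals $X$.

\subsubsection{Correlations}

We first recover bulk universality \cite[Theorem 1.1]{B}.

\begin{thm}\label{thm:univ}
Let $x\in W$. Choose coordinates $z$ centered at $x$ and a trivialization of
$L$ such that $\mu$ agrees with Lebesgue measure at $x$ and
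$\phi=\sum\lambda_j|z_j|^2+o(|z|^2)$. Then
\[
k^{-n}K_k\Bigl(\frac z{\sqrt k},\frac w{\sqrt k}\Bigr)\longrightarrow
\frac{\lambda_1\cdots\lambda_n}{\pi^n}\,e^{\sum\lambda_jz_j\bar w_j}
\]
with all derivatives, locally uniformly on $\C^n\times\C^n$.
\end{thm}

The next estimate involves no bulk assumption. It is Conjecture 7.4 in
\cite{B}.

\begin{thm}\label{thm:moment}
Let $d$ be the distance function of a smooth metric on $X$. There is a
constant $C$ such that
\[
\int_{X\times X}d(x,y)^2\,|K_k(x,y)|^2_{k\phi}\,\mu\otimes\mu\le Ck^{n-1}.
\]
\end{thm}

\subsubsection{Fluctuations of linear statistics}

For a real function $u$ on $X$ put $\cN_k[u]=u(x_1)+\dots+u(x_N)$ and
$\widetilde{\cN}_k[u]=\cN_k[u]-\E\,\cN_k[u]$. Let
$\|du\|^2_{(S,\omega_\phi)}$ be the Dirichlet integral of $u$ over $S$ for the
Riemannian metric defined by $\omega_\phi=dd^c\phi$. Our main purpose is to
prove the following result, which is \cite[Theorem 1.5]{B}.

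\begin{thm}\label{thm:clt}
Let $(\phi,\mu)$ be strongly regular.
\begin{itemize}
\item[(i)] If $u$ is Lipschitz and has compact support in the bulk, then
\[
\E\exp\bigl(-tk^{-(n-1)/2}\widetilde{\cN}_k[u]\bigr)\longrightarrow
\exp\Bigl(\frac{t^2}{8\pi}\|du\|^2_{(S,\omega_\phi)}\Bigr)
\]
with all derivatives, locally uniformly in $t\in\C$. Moreover,
$k^{1-n}\Var\cN_k[u]$ tends to $\frac1{4\pi}\|du\|^2_{(S,\omega_\phi)}$, and
$k^{-(n-1)/2}\widetilde{\cN}_k[u]$ converges in distribution to the centered
Gaussian with this variance.
\item[(ii)] If $u$ is continuous on $X$ and differentiable almost everywhere,
then
\[
\liminf_{k\to\infty}k^{1-n}\Var\cN_k[u]\ge
\frac1{4\pi}\|du\|^2_{(S,\omega_\phi)},\qquad \Var\cN_k[u]=o(k^n).
\]
\end{itemize}
\end{thm}

Some comments on the proof:
\begin{itemize}
\item The upper and lower bounds meet for a simple reason. At the scale
$k^{-1/2}$ the function $u$ is affine and the weight is $|z|^2$, and for this
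weight the functions $\bar z_j$ give equality in H\"ormander's estimate.
\item No result proved in \cite{B} is used. The analytic input for (i) is
H\"ormander's theorem in Demailly's form. When $L$ is not ample we also use two
standard facts about big line bundles, recalled in Section~\ref{sec:eq}.
\item The lower bound in (ii) uses, as it does in \cite{B}, the
$C^{1,1}$-regularity of the equilibrium weight. This is not needed anywhere
else.
\end{itemize}

\subsection{Relation to previous results}

We know of no proof of Theorem~\ref{thm:clt} in this generality other than
the one in \cite{B}. That proof goes through a twisted $\db$-estimate of
Donnelly--Fefferman type, a G\aa rding inequality, the resulting exponential
decay of $K_k$ and a decomposition of $X\times X$ into three regions. All four
steps are absent here. So are the local Morse inequalities and the
polarization argument used there for Theorem~\ref{thm:univ}, and the results
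of \cite{Bproj} used for the bound $o(k^n)$. The exponential decay
\cite[Theorem 1.3]{B} is of independent interest, and we do not reprove it.

Other proofs assume more. In the plane, the Ginibre ensemble was treated by
Rider and Vir\'ag \cite{rv}, and real analytic weights by Ameur, Hedenmalm and
Makarov \cite{ahm1,ahm2}, using cumulants or Ward identities. The papers
\cite{rv,ahm2} also cover the boundary of the droplet. For smooth data there
is a second proof in \cite[Section 6]{B}, written out for $n=1$, which rests on
the second order expansion of the Bergman kernel. The variance computations of
Ioos \cite{io} and Kordyukov \cite{ko1,ko2}, in related smooth and
non-degenerate settings, rest on off-diagonal expansions and decay estimates.

Several of our ingredients are borrowed. We keep three ideas from \cite{B}:
solving $\db$ with the equilibrium weight (which goes back to
\cite{Bcn,Bproj}), the use of Fatou's lemma for the lower bound, and the
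passage from variances to Laplace transforms by changing the reference
measure. The closest precedent for our upper bound is due to Berndtsson
\cite[Sections 2 and 4]{bo}. For smooth positively curved weights on
$kL+K_X$, he applies H\"ormander's estimate to a function times a holomorphic
section, sums over an orthonormal basis, and evaluates the defect using the
expansion of the Bergman kernel. The same inequality enters \cite{Btoe}, and
many-particle versions give Poincar\'e inequalities for planar Coulomb gases
\cite{ch,bl}. What we add is that the inequality can be localized to the bulk
of a rough, non-positive weight with no loss in the constant, and that it then
replaces all off-diagonal analysis.

Our proof of Theorem~\ref{thm:univ} is a leading order version of the method
of local reproducing kernels \cite{bbs}, combined with peak sections
\cite{ho,ti}. The bound in Theorem~\ref{thm:moment} was obtained for measures
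on real varieties by Berman and Ortega-Cerd\`a \cite{boc}, and the idea of
comparing dimensions of spaces of polynomials comes from that setting.
Concentration on the diagonal, without a rate, was proved for
Bernstein--Markov measures by Finski \cite{fi}.

\subsection*{Organization}

Section~\ref{sec:eq} defines the bulk and Section~\ref{sec:dbar} records the
$\db$-estimate. Theorems~\ref{thm:univ} and \ref{thm:moment}, and the two
bounds on the variance, are proved in Section~\ref{sec:berg}.
Theorem~\ref{thm:clt} is deduced in Section~\ref{sec:lin}.

\subsection{Notation and general setup}

\subsubsection*{Weights}
Metrics on line bundles are written locally as $e^{-\phi}$, and
$dd^c=\frac i{2\pi}\partial\db$. We write $|s|^2_{k\phi}=|s|^2e^{-k\phi}$ and
$|K_k(x,y)|^2_{k\phi}=|K_k(x,y)|^2e^{-k\phi(x)-k\phi(y)}$. A psh weight is one
whose local representatives are plurisubharmonic and not identically $-\infty$.
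Lebesgue measure in given holomorphic coordinates is denoted by $dV$. If
$\sigma$ is a section of $kL$ and $\psi$ is a weight on $kL-K_X$, then
$|\sigma|^2e^{-\psi}dV$ is a globally defined measure.

If $\theta$ is a positive $(1,1)$-form, we set
$|\sum\beta_jd\bar z_j|^2_\theta=\sum|\beta_j|^2$ in coordinates for which
$\theta=dd^c|z|^2$ at the point considered. In such coordinates the Riemannian
metric of $\theta$ is $1/\pi$ times the Euclidean one. Hence
\[
Q(u):=\int_S|\db u|^2_{\omega_\phi}\frac{\omega_\phi^n}{n!}
=\frac1{4\pi}\|du\|^2_{(S,\omega_\phi)}.
\]

\subsubsection*{Varying volume forms}
In Sections~\ref{sec:eq}--\ref{sec:berg} we replace $\mu$ by
$\mu_k=e^{-\eta_k}\mu$, where $(\eta_k)$ is any uniformly convergent sequence of
continuous real functions on $X$. The norm $\|\cdot\|$, the basis $(s_i)$, the
kernel $K_k$ and the orthogonal projection $\Pi_k$ onto $H^0(X,kL)$ then refer
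to $(k\phi,\mu_k)$. We write
\[
\mu_k=e^{-f_k}dV,\qquad f=\lim f_k,\qquad \mu_\infty=e^{-f}dV,
\]
so that $f_k$ and $f$ are continuous weights on $-K_X$ (over $\C^n$ in the
affine case). Constants $C$ do not depend on $k$.

\section{The equilibrium weight and the bulk}\label{sec:eq}

We use two facts about a big line bundle $L$. Both are trivial when $L$ is
ample. First, $X$ is Moishezon, so there is a modification $X'\to X$ with $X'$
a projective manifold \cite[Section 2.2]{mm}. Second, $L$ has a psh weight
$\psi_+$ whose curvature dominates a Hermitian form on $X$ and which is smooth
on the K\"ahler locus $\Omega$ of $L$, a dense Zariski open set
\cite[Theorem 3.17]{bou}. If $L$ is ample then $\Omega=X$, except that in the
affine case we put $\Omega=\C^n$.

It follows that there are an integer $a>0$ and a psh weight $\psi_0$ on
$aL-K_X$ such that
\begin{equation}\label{eq:psi0}
\psi_0\ \text{is smooth},\qquad dd^c\psi_0>0,\qquad
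\psi_0\le a\phi+f-1\qquad\text{on }\Omega.
\end{equation}
Indeed, take $\psi_0=a\psi_++f_0-C$, where $f_0$ is a smooth weight on $-K_X$
and $a$ and then $C$ are large. In the affine case take
$\psi_0=(a+n+1)\log(1+|z|^2)-C$ with $a\epsilon_0\ge n+1$.

The \emph{equilibrium weight} $\phi_e$ is the supremum of the psh weights on
$L$ lying below $\phi$. It is psh and $\phi_e\le\phi$. The following sets are
those of \cite[Section 3]{B}; as there, they are taken inside $\Omega$.

\begin{defn}
The \emph{support} $S$ is the set of points of $\Omega$ where $\phi_e=\phi$ and
$\phi$ has a second order Taylor expansion with $dd^c\phi>0$. The \emph{weak
bulk} $W$ is the set of $x\in S$ such that $\phi-\phi_e=o(|z|^2)$ in
coordinates centered at $x$. The \emph{bulk} $B$ is the largest open subset of
$\Omega$ on which $\phi_e=\phi$ and $\omega_\phi$ is a continuous positive
form.
\end{defn}

By Rademacher's theorem, applied to $d\phi$, almost every point of $B$ lies in
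$W$. The same is true of $S$, by the following theorem. We need it only for
the lower bound in Theorem~\ref{thm:clt}(ii).

\begin{thm}[Berman {\cite[Theorem 3.4, Remark 3.6]{Bproj}}, \cite{Bcn}]
\label{thm:reg}
The weight $\phi_e$ is locally of class $C^{1,1}$ on a dense Zariski open
subset of $X$.
\end{thm}

(If $X$ is not projective, one applies the cited result on $X'$.) On this open
set $d(\phi-\phi_e)$ is locally Lipschitz, and it vanishes on $S$ because
$\phi-\phi_e\ge0$. Its derivative therefore vanishes almost everywhere on $S$,
so $S\setminus W$ is a null set.

\section{A weighted $L^2$-estimate for $\db$}\label{sec:dbar}

\begin{thm}[H\"ormander \cite{ho}, Demailly {\cite[Th\'eor\`eme 5.1]{de}}]
\label{thm:hd}
Let $G$ be a line bundle with a psh weight $\psi$ on a Stein manifold $Y$.
Suppose that $dd^c\psi\ge\theta$ on an open set $U$, where $\theta$ is a
continuous positive $(1,1)$-form on $U$. Let $\beta$ be a $\db$-closed
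$(0,1)$-form with values in $K_Y+G$ and $L^2_{loc}$ coefficients, vanishing
outside $U$. Then $\db v=\beta$ has a solution with
\[
\int_Y|v|^2e^{-\psi}dV\le\int_U|\beta|^2_\theta\,e^{-\psi}dV,
\]
provided that the right hand side is finite.
\end{thm}

We shall use this twice, in the following form (compare
\cite[Theorem 4.1]{B}).

\begin{lem}\label{lem:dbar}
Let $\psi$ be a psh weight on $kL-K_X$ with $\psi\le k\phi+f_k$ on $\Omega$.
Suppose that $dd^c\psi\ge\theta$ on an open set $U\subset\Omega$, with $\theta$
continuous and positive. Then every Lipschitz section $\sigma$ of $kL$ with
compact support in $U$ satisfies
\[
\|\sigma-\Pi_k\sigma\|^2\le\int_U|\db\sigma|^2_\theta\,e^{-\psi}dV.
\]
\end{lem}

\begin{proof}
Removing from $X'$ an ample divisor which contains the exceptional set gives a
dense Zariski open Stein subset $Y$ of $X$. If the right hand side is finite,
solve $\db v=\db\sigma$ on $Y$ by Theorem~\ref{thm:hd}. Since $\psi$ is locally
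bounded above, the holomorphic section $\sigma-v$ is locally square integrable
on $X$, so it extends to an element of $H^0(X,kL)$. Hence
$\|\sigma-\Pi_k\sigma\|^2\le\|v\|^2\le\int|v|^2e^{-\psi}dV$.
\end{proof}

\section{Asymptotics for Bergman kernels}\label{sec:berg}

\subsection{Bergman kernels}

The one-point function of the process is
\begin{equation}\label{eq:rho}
\rho_k(x):=\sum_i|s_i(x)|^2_{k\phi}=\sup_{\|s\|=1}|s(x)|^2_{k\phi}
=\int_X|K_k(x,y)|^2_{k\phi}\,\mu_k(y),
\end{equation}
and $\int\rho_k\mu_k=N_k=O(k^n)$. For each compact set $E\subset\Omega$ we have
\begin{equation}\label{eq:rhobound}
\rho_k\le Ck^n\quad\text{on }E.
\end{equation}
Indeed, since $\phi$ is $C^{1,1}$, around each $x\in E$ we can trivialize $L$ so
that $|\phi(z)|\le C|z|^2$, with $C$ independent of $x$. The submean inequality
on the ball $|z|\le k^{-1/2}$ then gives $|s(0)|^2\le Ck^n\|s\|^2$.

\subsection{Scaling limit in the weak bulk (proof of Theorem~\ref{thm:univ})}

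Fix $x\in W$ and choose centered coordinates and a trivialization of $L$ with
$\phi=|z|^2+o(|z|^2)$. Put $b=b(x):=\pi^{-n}e^{f(0)}$. This is the density of
$\omega_\phi^n/n!$ with respect to $\mu_\infty$ at $x$. Theorem~\ref{thm:univ}
is the case $\eta_k=0$ of the next proposition, after the substitution
$z_j\mapsto\lambda_j^{1/2}z_j$.

\begin{prop}\label{prop:scal}
We have $k^{-n}K_k(z/\sqrt k,w/\sqrt k)\to b\,e^{z\cdot\bar w}$ with all
derivatives, locally uniformly. In particular $k^{-n}\rho_k(x)\to b(x)$.
\end{prop}

\begin{proof}
Choose $\delta>0$ so that the ball $|z|\le3\delta$ lies in $\Omega$, and so that
$|\phi-|z|^2|\le|z|^2/4$ and $\phi_e\ge|z|^2/2$ on it. The rescaled weights
$\Phi_k(z):=(k\phi+f_k)(z/\sqrt k)$ then satisfy
\begin{equation}\label{eq:Phi}
\Phi_k(z)\to|z|^2+f(0),\qquad
\bigl|\Phi_k(z)-|z|^2\bigr|\le\tfrac14|z|^2+C\quad\text{for }|z|\le3\delta\sqrt k.
\end{equation}
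Let $0\le\chi\le1$ be smooth and radial, equal to $1$ for $|z|\le\delta$ and to
$0$ for $|z|\ge2\delta$. For $|w|\le R$ put $p=w/\sqrt k$ and define two sections
of $kL$, supported in the chart, by
\[
\sigma=b\,\chi(z-p)\,e^{kz\cdot\bar p},\qquad
\tau=\pi^{-n}\chi(z-p)\,e^{kz\cdot\bar p}\,e^{k\phi+f_k-k|z|^2}.
\]
All the estimates below are uniform in $w$.

\emph{Step 1: $\tau$ reproduces.} If $s$ is holomorphic, the mean value property
gives
\[
\langle s,\tau\rangle=\pi^{-n}\int s(z)e^{-k\bar p\cdot(z-p)}\,
\chi(z-p)e^{-k|z-p|^2}dV=c_kk^{-n}s(p),
\]
where $c_k=\pi^{-n}\int\chi(z/\sqrt k)e^{-|z|^2}dV\to1$. Thus
$\Pi_k\tau=c_kk^{-n}K_k(\cdot,p)$.

\emph{Step 2: $\tau$ is close to $\sigma$.} After rescaling,
\[
k^n\|\tau-\sigma\|^2\le\int_{|z|\le3\delta\sqrt k}e^{2R|z|}\,
\bigl|\pi^{-n}e^{\Phi_k-|z|^2}-b\bigr|^2e^{-\Phi_k}dV.
\]
By \eqref{eq:Phi} the integrand tends to $0$ and is at most
$Ce^{2R|z|-3|z|^2/4}$. Hence the integral tends to $0$.

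\emph{Step 3: $\sigma$ is close to $\Pi_k\sigma$.} By \eqref{eq:psi0},
Lemma~\ref{lem:dbar} applies to $\psi=(k-a)\phi_e+\psi_0$ and
$\theta=dd^c\psi_0$. The form $\db\sigma$ is $O(e^{C\sqrt k})$ and is supported
in $\delta/2\le|z|\le3\delta$, where $\phi_e\ge\delta^2/8$. Hence
$\|\sigma-\Pi_k\sigma\|^2\le Ce^{C\sqrt k-k\delta^2/8}$.

Since $\|\Pi_k\tau-\sigma\|\le\|\tau-\sigma\|+\|\Pi_k\sigma-\sigma\|$, the three
steps give
\[
k^n\bigl\|c_kk^{-n}K_k(\cdot,p)-\sigma\bigr\|^2\to0.
\]
After rescaling, this shows that the holomorphic function
$z\mapsto c_kk^{-n}K_k(z/\sqrt k,w/\sqrt k)-be^{z\cdot\bar w}$ tends to $0$ in
$L^2_{loc}$, hence locally uniformly, and uniformly in $w$. It is also
holomorphic in $\bar w$, so Cauchy's estimates take care of the derivatives.
\end{proof}

\subsection{The second moment (proof of Theorem~\ref{thm:moment})}

Assume first that $X$ is projective. Let $A$ be very ample, let
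$e_0,\dots,e_m$ be a basis of $H^0(X,A)$, and give $A$ the metric for which
$\sum|e_j|^2=1$. Then $c(x,y):=|\sum_je_j(x)\otimes\overline{e_j(y)}|$ is the
cosine of the Fubini--Study angle between the images of $x$ and $y$ in $\PP^m$.
Therefore $d(x,y)^2\le C(1-c(x,y)^2)$.

\begin{lem}\label{lem:count}
We have
\[
\int_{X\times X}(1-c^2)\,|K_k|^2_{k\phi}\,\mu_k\otimes\mu_k
\le\dim H^0(X,kL)-\dim H^0(X,kL-A).
\]
\end{lem}

\begin{proof}
On the $L^2$-sections of $kL-A$ define $Ts=\sum_je_j^*\,\Pi_k(e_js)$, where
$e_j^*$ is the adjoint of multiplication by $e_j$. The kernel of $T$ has
pointwise norm $c\,|K_k|_{k\phi}$. If $s$ is holomorphic, then so is each
$e_js$, and $Ts=\sum|e_j|^2s=s$. It follows that
\[
\int_{X\times X}c^2|K_k|^2_{k\phi}\,\mu_k\otimes\mu_k=\|T\|^2_{HS}
\ge\dim H^0(X,kL-A).
\]
By \eqref{eq:rho}, the same integral without the factor $c^2$ equals
$\dim H^0(X,kL)$.
\end{proof}

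Restricting sections to a smooth divisor $Z\in|A|$ shows that the difference of
dimensions is at most $\dim H^0(Z,kL|_Z)=O(k^{n-1})$. This proves
Theorem~\ref{thm:moment} for projective $X$. The argument used no regularity of
$\phi$ or $\mu_k$. In general we may therefore apply it to the pulled back data
on $X'$: the space of sections is unchanged, and the map $X'\to X$ is
Lipschitz.\qed

\subsection{Fluctuations}

For a bounded real function $u$ set
\[
I_k(u):=\frac12\int_{X\times X}(u(x)-u(y))^2\,|K_k(x,y)|^2_{k\phi}\,
\mu_k\otimes\mu_k.
\]
Expanding the square and using \eqref{eq:rho} gives a second expression:
\begin{equation}\label{eq:hankel}
I_k(u)=\sum_i\|us_i\|^2-\sum_{i,j}|\langle us_i,s_j\rangle|^2
=\sum_i\|us_i-\Pi_k(us_i)\|^2.
\end{equation}
We bound the first expression from below and the second from above.

\begin{prop}\label{prop:lower}
If $u$ is continuous and differentiable almost everywhere, then
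$\liminf k^{1-n}I_k(u)\ge\int_W|\db u|^2_{\omega_\phi}\,\omega_\phi^n/n!$.
\end{prop}

\begin{proof}
Write $k^{1-n}I_k(u)=\int J_k(x)\mu_k(x)$, where $J_k$ is obtained by
integrating in $y$. Let $x\in W$ be a point where $u$ is differentiable. In the
notation of Proposition~\ref{prop:scal} and its proof,
\[
J_k(x)\ge\frac12\int_{|z|\le\delta\sqrt k}k\bigl(u(z/\sqrt k)-u(0)\bigr)^2\,
\bigl|k^{-n}K_k(z/\sqrt k,0)\bigr|^2e^{-\Phi_k}dV.
\]
With $\alpha_j=\partial u/\partial z_j(0)$, Fatou's lemma gives
\[
\liminf J_k(x)\ge\frac b{2\pi^n}\int_{\C^n}(2\operatorname{Re}\alpha\cdot z)^2
e^{-|z|^2}dV=b|\alpha|^2=b(x)\,|\db u(x)|^2_{\omega_\phi}.
\]
Now apply Fatou's lemma in $x$ and recall that $b\mu_\infty=\omega_\phi^n/n!$.
\end{proof}

\begin{prop}\label{prop:upper}
If $u$ is Lipschitz and is supported in a compact set $E\subset B$, then
$\limsup k^{1-n}I_k(u)\le Q(u)$.
\end{prop}

\begin{proof}
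Fix $0<\epsilon<1/2$. By \eqref{eq:psi0}, $g:=a\phi+f-\psi_0$ is a continuous
function on $\Omega$ with $g\ge1$. Smoothing $g-\frac32\epsilon$ and multiplying
by a cut-off function, we obtain $h\in C_c^\infty(B)$ such that
\[
h\le g-\epsilon\ \text{ on }\Omega,\qquad h\ge g-2\epsilon\ \text{ on }E.
\]
Consider the weight
\[
\psi:=(k-a)\phi_e+\psi_0+h
\]
on $kL-K_X$. It is psh outside the support of $h$. On $B$ we have $\phi_e=\phi$
and $\omega_\phi$ is continuous and positive, so
$dd^c\psi\ge(k-C_0)\omega_\phi$ there, with $C_0$ independent of $k$. Hence
$\psi$ is psh on $X$ for large $k$. As soon as $|f_k-f|\le\epsilon$ we also have
\[
\psi\le k\phi+f_k\ \text{ on }\Omega,\qquad
\psi\ge k\phi+f_k-3\epsilon\ \text{ on }E.
\]
Apply Lemma~\ref{lem:dbar} with $U=B$, $\theta=(k-C_0)\omega_\phi$ and
$\sigma=us_i$, for which $\db\sigma=s_i\db u$. Summing over $i$ and using
\eqref{eq:hankel}, we get
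\begin{equation}\label{eq:upper}
I_k(u)\le\frac{e^{3\epsilon}}{k-C_0}\int_E|\db u|^2_{\omega_\phi}\,\rho_k\,\mu_k.
\end{equation}
On $E$ the functions $k^{-n}\rho_k$ are uniformly bounded by
\eqref{eq:rhobound}, and they tend to $b$ almost everywhere by
Proposition~\ref{prop:scal}. Dominated convergence gives
$\limsup k^{1-n}I_k(u)\le e^{3\epsilon}Q(u)$, and $\epsilon$ is arbitrary.
\end{proof}

Almost every point of $B$ lies in $W$. The two propositions therefore show that,
for $u$ Lipschitz with compact support in $B$,
\begin{equation}\label{eq:limit}
k^{1-n}I_k(u)\to Q(u)\qquad\text{for every uniformly convergent sequence }(\eta_k).
\end{equation}

\section{Asymptotics for linear statistics}\label{sec:lin}

The process \eqref{eq:law}, formed with $\mu_k$ in place of $\mu$, has one-point
function $\rho_k(x)$ and two-point function
$\rho_k(x)\rho_k(y)-|K_k(x,y)|^2_{k\phi}$ (see \cite{hkpv}). Together with
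\eqref{eq:rho} this gives the usual formula $\Var\cN_k[u]=I_k(u)$ for that
process. From now on $\E$ and $\Var$ refer to the original measure $\mu$.

\subsection{The central limit theorem (proof of Theorem~\ref{thm:clt}(i))}

Put $Y_k=k^{-(n-1)/2}\widetilde{\cN}_k[u]$ and $\Lambda_k(t)=\log\E e^{-tY_k}$
for $t\in\R$. Then $\Lambda_k(0)=\Lambda_k'(0)=0$, and $\Lambda_k''(t)$ is the
variance of $Y_k$ under the law \eqref{eq:law} multiplied by $e^{-tY_k}$ and
normalized. A change of basis only multiplies $\det(s_i(x_j))$ by a constant.
So this new law is the process attached to the measure $e^{-\eta_k}\mu$, and
\[
\Lambda_k''(t)=k^{1-n}I_k(u)\qquad\text{with}\quad\eta_k=tk^{-(n-1)/2}u.
\]
If $(t_k)$ is a convergent real sequence, then $t_kk^{-(n-1)/2}u$ converges
uniformly, so $\Lambda_k''(t_k)\to Q(u)$ by \eqref{eq:limit}. This means that
$\Lambda_k''\to Q(u)$ locally uniformly on $\R$. At $t=0$ we obtain the
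asymptotics of the variance, and integrating twice gives
\[
\E e^{-tY_k}\to e^{t^2Q(u)/2},\qquad t\in\R.
\]
The entire functions $\E e^{-tY_k}$ are locally uniformly bounded, because
$|\E e^{-tY_k}|\le e^{\Lambda_k(\operatorname{Re}t)}$. By Vitali's theorem they
converge locally uniformly on $\C$, with all derivatives. Imaginary values of
$t$ give the convergence in distribution.\qed

\subsection{General test functions (proof of Theorem~\ref{thm:clt}(ii))}

Take $\eta_k=0$. The lower bound is Proposition~\ref{prop:lower}, since
$S\setminus W$ is a null set. For the upper bound, given $\epsilon>0$, uniform
continuity gives $(u(x)-u(y))^2\le\epsilon+C_\epsilon d(x,y)^2$. By
Theorem~\ref{thm:moment},
\[
\Var\cN_k[u]\le\epsilon N_k+C_\epsilon'k^{n-1}.
\]
Since $N_k=O(k^n)$ and $\epsilon$ is arbitrary, the variance is $o(k^n)$.\qed

\begin{rem}
The proofs also cover the twisted setting of \cite[Remark 1.7]{B}, in which
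$(kL,k\phi)$ is replaced by $(kL+F,k\phi+\phi_F)$ with $\phi_F$ continuous. One
absorbs $\phi_F$ into $f_k$ and $f$, which become weights on $F-K_X$.
\end{rem}

\section{Outlook on rougher statistics and the boundary}

The constants in \eqref{eq:upper} depend on $E$ but not on $u$. With
\eqref{eq:rhobound} this gives $k^{1-n}\Var\cN_k[u]\le C_EQ(u)$ for all Lipschitz
$u$ supported in $E$ and all $k\ge k_E$. For fixed $k$ the variance is continuous
in $u\in L^2(E)$, so by mollification the bound extends to functions in the
Sobolev space $H^1$ supported in the interior of $E$. Applying it to the
difference between such a function and its mollifications shows that the
variance asymptotics and the convergence in distribution in
Theorem~\ref{thm:clt}(i) hold for every $u\in H^1$ with compact support in the
bulk.

For a Lipschitz function with arbitrary support, Theorem~\ref{thm:moment} and
Theorem~\ref{thm:clt}(ii) show that the variance has exact order $k^{n-1}$
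whenever $Q(u)>0$. Our method does not identify the constant. The weight used in
Proposition~\ref{prop:upper} needs the positivity of $dd^c\phi_e$ near the
support of $u$, and the planar results \cite{rv,ahm2} show that a boundary term
does appear.

\end{document}
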